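\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The twist conjecture for Coxeter systems\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ and $R$ be angle-compatible Coxeter generating sets, of any cardinality, of a group $W$. We prove that every finite subset of $R$ is contained in a generating set obtained from $S$ by finitely many diagram twists. If $W$ is countable, then $R$ is the limit of a sequence of twists of $S$, and this property characterizes the angle-compatible generating sets.
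\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system, where $S$ may be infinite. For $J\subseteq S$ put $W_J:=\langle J\rangle$, and let $J^\perp$ be the set of elements of $S\setminus J$ commuting with $J$. Suppose that $J$ is irreducible and spherical, with longest element $w_J$, and that
$S=J\sqcup J^\perp\sqcup X\sqcup Y$, where every product of an element of $X$ and an element of $Y$ has infinite order. Then
\[
J\cup J^\perp\cup X\cup w_JYw_J
\]
is again a Coxeter generating set, called a {\sl twist of $S$ at $J$} (see \cite{BMMN}). We allow $X$ or $Y$ to be empty, so conjugations are products of twists. We call $S$ {\sl angle-compatible} with a Coxeter generating set $R$ if every spherical subset of $S$ with at most two elements is conjugate to a subset of $R$. We study the following question.

\smallskip\noindent
{\bf Problem:} Describe, in terms of the diagram of $(W,S)$, all Coxeter generating sets with which $S$ is angle-compatible.

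\smallskip\noindent
In finite rank, the isomorphism problem for Coxeter groups was reduced to this question by Howlett and M\"uhlherr (see \cite{Mu}) and by Marquis and M\"uhlherr \cite{MM}. M\"uhlherr's twist conjecture \cite{Mu} predicted that finitely many twists always lead from $S$ to $R$. After a series of partial results, among them \cite{MW,RT,CP,HP}, the conjecture was proved in 2026 by Fioravanti \cite{Fi}.

Much less is known in infinite rank; see the survey \cite{Nu}. Right-angled systems were treated by Castella \cite{Ca}. M\"uhlherr and Nuida determined the intrinsic reflections, that is, the generators which are reflections for every Coxeter generating set. They did this for right-angled generators in \cite{MN1} and, building on \cite{HMN}, in general in \cite{MN2}. This settles when the group determines its set of reflections, and leaves the Problem above as the principal obstacle.

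The proof in \cite{Fi} is an induction on the rank. Its conclusion can be applied to finite subsets of $S$, but a twist of a finite subset need not extend to $S$. In fact the conjecture as stated is false in infinite rank.

\smallskip\noindent
{\bf Example:} Let $S=\{s_0,s_1,\ldots\}$, where $s_ns_{n+1}$ has order $3$ and all other products of two distinct generators have infinite order. Choose $g_n\in\langle s_0,\ldots,s_n\rangle$ with $g_ns_ng_n^{-1}=s_0$. The group $\langle s_0,\ldots,s_{n+1}\rangle$ is the amalgam of $\langle s_0,\ldots,s_n\rangle$ and $\langle s_n,s_{n+1}\rangle$ over $\langle s_n\rangle$. Hence $R:=\{s_0\}\cup\{g_ns_{n+1}g_n^{-1}\mid n\ge0\}$ is a Coxeter generating set, and $S$ is angle-compatible with it. The finite labels form a ray for $S$ and an infinite star for $R$. Twists preserve local finiteness of this graph, so no finite sequence of twists leads from $S$ to $R$.

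\subsection*{The main result}

We show that the need for a limit is the only new phenomenon.

\smallskip\noindent
{\bf Main result:} {\it Let $S$ and $R$ be Coxeter generating sets of a group $W$, of arbitrary rank, such that $S$ is angle-compatible with $R$. Let $F_0\subseteq F$ be finite subsets of $R$ with $F_0\subseteq S$. Then there is a finite sequence $S=S_0,S_1,\ldots,S_n$, each term a twist of the preceding one, such that $F\subseteq S_n$ and $F_0\subseteq S_i$ for all $i$.}

\subsection*{Some consequences and remarks}

\noindent
{\bf Countable rank:} Let $S=S_0,S_1,\ldots$ be an infinite sequence in which each term is a twist of the preceding one. Its {\sl limit} is the set of elements which belong to all but finitely many $S_n$. If the limit generates $W$, we call it a {\sl twist limit} of $S$.

\smallskip\noindent
{\bf Corollary A:} {\it Let $(W,S)$ be a Coxeter system of countable rank. A subset $R$ of $W$ is a Coxeter generating set with which $S$ is angle-compatible if and only if it is a twist limit of $S$.}

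\bigskip\noindent
{\bf The isomorphism problem:} For the labels which occur in Weyl groups of Kac--Moody algebras, angle-compatibility depends only on the set of reflections.

\smallskip\noindent
{\bf Corollary B:} {\it Let $(W,S)$ be a Coxeter system of countable rank with all labels in $\{2,3,4,6,\infty\}$. The Coxeter generating sets $R$ with $R^W=S^W$ are precisely the twist limits of $S$. If every $s\in S$ is an intrinsic reflection, then a Coxeter diagram defines a group isomorphic to $W$ if and only if it is the diagram of a twist limit of $S$.}

\smallskip\noindent
By \cite{MN1,MN2}, the last hypothesis is a condition on the diagram. We do not extend the reductions of \cite{Mu,MM} to infinite rank. So we do not describe generating sets which fail to be angle-compatible.

\bigskip\noindent
{\bf Finite rank:} For $F=R$ finite, the main result is the twist conjecture. Our argument uses neither Fioravanti's theorem nor the markings and hierarchies of \cite{CP}, so it also gives a different proof of that conjecture. The only deep result we need is the rigidity theorem of Caprace and M\"uhlherr \cite{CM} for $2$-spherical systems.

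\subsection*{Organisation of the paper}

We follow the elements of $S$ in the Coxeter complex of $(W,R)$. Recording on which side of a wall a generator lies, and reading twists as foldings, goes back to \cite{MW} and is also the viewpoint of \cite{CP,HP}. Our use of the amalgams given by separating subsets of $S$ is in the spirit of \cite{MT}. The argument has three parts.

\smallskip\noindent
{\bf Propagation along paths:} Section \ref{secpaths} shows that if two generators lie on opposite sides of a suitable wall, then a subset $J\cup J^\perp$ separates them in $S$. This takes the place of the machinery of \cite{CP}.

\smallskip\noindent
{\bf Localisation:} In Section \ref{secV} we choose a parabolic subgroup $V$ of $(W,R)$ minimising $\rk V-|S\cap V|$. This choice ensures that all the twists we need can be taken at subsets of $V$. It is the step which overcomes infinite rank.

\smallskip\noindent
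{\bf Cells:} The walls coming from $2$-spherical subsets of $S\cap V$ cut out a convex set around the base chamber, which we make as small as possible. After the preparations of Sections \ref{seccells} and \ref{secfold}, we show in Sections \ref{secwalls} and \ref{secgen} that its walls can be turned into generators, and that they generate $\langle S\cap V\rangle$.

\section{Coxeter systems}\label{secbasic}

\noindent
{\bf Convention:} From now on $R$ is a Coxeter generating set of $W$, $T:=R^W$, and $S$ is a Coxeter generating set which is angle-compatible with $R$. Then $S^W=T$ (see \cite[Section 3]{MN1}), and every twist of $S$ is again angle-compatible with $R$. Diagrammatic notions refer to $S$ and geometric notions refer to $R$.

\subsection*{The graph of $S$}

Two distinct elements of $S$ are {\sl adjacent} if their product has finite order. Paths and connectedness refer to this graph, whereas irreducibility refers to the Coxeter diagram. A {\sl clique} is a finite non-empty set of pairwise adjacent elements. For $A\subseteq S$, let $\partial A$ be the set of elements of $S\setminus A$ with a neighbour in $A$. We put $J^*:=J\cup J^\perp$. An element $u\in S$ is {\sl near} a clique $J$ if $J\cup\{u\}$ is a clique, and {\sl far from} $J$ otherwise.

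The {\sl support} $\supp t$ of $t\in T$ is the smallest $K\subseteq S$ with $t\in W_K$. It is irreducible. We call $t$ {\sl local} if $\supp t$ is a clique. We say that $t$ is {\sl far from} $y\in S$ if $\supp t$ does not contain $y$ but contains an element which is not adjacent to $y$.

\subsection*{Chambers and walls}

The group $W$ acts from the left on the chambers of the Coxeter complex of $(W,R)$, and $x$ denotes the base chamber. We identify walls with reflections. The {\sl walls of} the chamber $wx$ are the elements of $wRw^{-1}$. A subgroup is {\sl standard at} a chamber if it is generated by walls of that chamber.

Roots are taken in the geometric representation of $(W,R)$. The support of a root is that of its reflection. For a chamber $c=wx$ and a root $\beta$, let $c(\beta)\in\{+,-\}$ be the sign of $w^{-1}\beta$. Two chambers {\sl agree} on a wall, or on its roots, if the wall does not separate them. Any two chambers agree on all but finitely many walls. If $u$ is a wall of $c$, then
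\begin{equation}\label{eqinv}
c(\beta)=c(u\beta)\quad\text{for every root $\beta$ which does not belong to $u$.}
\end{equation}
If $t,u\in T$ and $tu$ has infinite order, then all chambers having $u$ as a wall lie on the same side of $t$. We call it the {\sl side of $u$}.

Let $H$ be generated by reflections. For a chamber $c$, let $\chi_c(H)$ be the set of $t\in H\cap T$ such that $t$ is the only wall in $H$ separating $c$ from $tc$. It contains every wall of $c$ lying in $H$. We use the following results of Deodhar \cite{De89} and Dyer \cite{Dy}.
\begin{itemize}
\item $\chi_c(H)$ is a Coxeter generating set of $H$, with set of reflections $H\cap T$.
\item The chambers which agree with $c$ on $\chi_c(H)$ agree with $c$ on all walls in $H$, and they form a fundamental domain for $H$.
\item A set $Y\subseteq T$ equals $\chi_c(\langle Y\rangle)$ if each of its two-element subsets has this property.
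\end{itemize}
Given a chamber $q$, the {\sl position} of a chamber $b$ in $H$ is the unique $w\in H$ such that $b$ and $wq$ agree on all walls in $H$. Lengths and the Bruhat order of positions refer to $\chi_q(H)$.

\begin{lemma}\label{standard}
Let $H\le G$ be generated by reflections, and let $c$ be a chamber. Suppose that $H$ is generated by elements $h$ such that every wall in $G$ separating $c$ from $hc$ lies in $H$. Then $H$ is generated by a subset of $\chi_c(G)$.
\end{lemma}

\begin{proof}
The stated property passes to products and inverses, so it holds for all $h\in H$. If $h=r_1\cdots r_n$ is a reduced word in $\chi_c(G)$, then the walls $r_1,r_1r_2r_1,\ldots$ separate $c$ from $hc$. They lie in $H$, and hence so do the $r_i$.
\end{proof}

\begin{lemma}\label{cliques}
Let $V$ be generated by a finite subset of $R$, and let $K\subseteq S\cap V$ be a clique. Then some chamber in $Vx$ has all elements of $K$ as walls.
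\end{lemma}

\begin{proof}
For angle-compatible Coxeter generating sets of finite rank, every clique of the first is conjugate to a subset of the second. This is a consequence of \cite{CM}; see \cite[Section 2]{Fi}. Choose a finite $S'\subseteq S$ with $V\le H:=\langle S'\rangle$. A spherical subset of $S'$ with at most two elements consists of walls of a chamber $c$. So it lies in $\chi_c(H)$, which is conjugate in $H$ to $\chi_x(H)$. Thus $S'$ is angle-compatible with $\chi_x(H)$, and $K\subseteq\chi_c(H)$ for some $c$. As $K\subseteq V\le H$, we get $K\subseteq\chi_c(V)$. This set consists of walls of a chamber in $Vx$.
\end{proof}

Every clique $K$ is contained in such a group $V$. A chamber having the elements of $K$ as walls determines simple roots $\alpha_s$ ($s\in K$) for $W_K$. If $K$ is irreducible, they are unique up to a common sign. We call a choice of this sign an {\sl orientation} of $K$. It extends uniquely to every irreducible clique containing $K$. If $K$ is irreducible and not spherical, then no root of $W_K$ is dominant, and so infinitely many roots have support $K$.

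\begin{lemma}\label{sides}
\begin{itemize}
\item[(i)] Let $a$ be a local reflection, $y\in\supp a$, and let $t\in T$ be far from $y$. Then $ta$ and $ty$ have infinite order, and $a$ and $y$ lie on the same side of $t$.
\item[(ii)] Let $A\subseteq S$ be connected, and let $t\in T$ be such that $tu$ has infinite order for all $u\in A$. Then all elements of $A$ lie on the same side of $t$. For each $e\in\partial A$ there is a chamber, independent of $t$, which has $e$ as a wall and lies on that side.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $N:=\partial\{y\}$. Then $W$ is the amalgam of $W_{S\setminus\{y\}}$ and $W_{N\cup\{y\}}$ over $W_N$. The element $t$ lies in the first factor, $a$ and $y$ lie in the second, and none of them lies in $W_N$. This gives the orders. Let $q$ have the elements of $K:=\supp a$ as walls. The residue $W_Kq$ contains chambers with walls $a$ and $y$, and it lies on one side of $t\notin W_K$.

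(ii) Any two adjacent elements of $S$ are walls of a common chamber.
\end{proof}

\begin{lemma}\label{constant}
Let $J$ be an irreducible clique consisting of walls of $q$, and let $u\in S\setminus J^*$ be near $J$. Then $q(u\alpha)$ is the same for all positive roots $\alpha$ with support $J$.
\end{lemma}

\begin{proof}
Put $K:=J\cup\{u\}$. The set $\chi_q(W_K)$ is conjugate to $K$ and contains $J$. So there is a linear form $\lambda$ vanishing on the roots of $W_J$ such that $\lambda(\beta)$ has sign $q(\beta)$ for all other roots $\beta$ of $W_K$. Now $\lambda(u\alpha)=-2(\alpha,\alpha_u)\lambda(\alpha_u)$, and $(\alpha,\alpha_u)<0$ for all $\alpha$ under consideration.
\end{proof}

\begin{lemma}\label{bruhat}
Let $J$ be a finite set of walls of $q$, and let $w$ be the position of a chamber $b$ in $W_J$.
\begin{itemize}
\item[(i)] Let $E\subseteq J$ and $w\notin W_E$. Suppose that $b(\beta)=b(e\beta)$ for all $e\in E$ and all roots $\beta$ of $W_J$ which are not roots of $W_E$. Then there is $g\in W_J$ with $gw<w$ which maps each $\alpha_e$, $e\in E$, to a simple root.
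\item[(ii)] If $g\in W_J$, $gw<w$ and $J\subseteq\chi_q(H)$, then the position of $gb$ in $H$ is smaller than that of $b$ in the Bruhat order.
\item[(iii)] Let $\theta$ be a dominant root of $W_J$ with $b(\theta)=+$. If the position of $b'$ in $W_J$ is $\le w$, then $b'(\theta)=+$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{standard}, $w^{-1}W_Ew=W_{E'}$ for some $E'\subseteq J$. Write $w=vh$ with $v\in W_E$ and $h$ shortest in $W_Ew$. Then $h\ne1$, and $g:=h^{-1}$ maps the simple roots of $E$ to those of $E'$. Hence $gw=h^{-1}vh$ has the same length as $v$. So the product $w=h\cdot gw$ is reduced and $gw<w$.

(ii) The two positions are $ww'$ and $gww'$, with $w'$ shortest in $W_Jw'$.

(iii) If $v\le w$, then $v^{-1}\theta-w^{-1}\theta$ is a non-negative combination of simple roots.
\end{proof}

\section{Propagation along paths}\label{secpaths}

\noindent
{\bf Convention:} In this section $J$ is an irreducible clique, $\alpha$ is a root with support $J$, and $(u_0,\ldots,u_m)$ is an induced path in $S\setminus J^*$. The chambers $c$ and $c'$ have $u_0$ and $u_m$, respectively, as a wall.

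\smallskip
For $g\in\langle u_j,u_{j+1}\rangle$, the support of $g\alpha$ consists of $J$ and the letters of a reduced word for $g$. Indeed, in the geometric representation of $(W,S)$, a positive root with support $J$ has negative inner product with the simple roots of $u_j$ and $u_{j+1}$. Let $O_j$ be the set of those roots $g\alpha$ whose support is a clique containing $u_j$. For $j=m$ we let $g$ range over $\langle u_m\rangle$.

\begin{prop}\label{propagation}
Let $0\le i\le m$, and suppose that $c$ and $c'$ agree on $O_j$ for all $j<i$. If $u_i$ is near $J$, then $c(\alpha)=c(u_i\alpha)$. If $c$ and $c'$ agree on $O_j$ for all $j\le m$, then $c(\alpha)=c'(\alpha)$.
\end{prop}

\begin{proof}
Put $\varepsilon_j:=c(u_j\alpha)$ if $u_j$ is near $J$. Otherwise let $\varepsilon_j$ be the common value at $\alpha$ of the chambers having $u_j$ as a wall. Then $\varepsilon_0=c(\alpha)$ by \eqref{eqinv}. Let $j<m$ and assume that $c$ and $c'$ agree on $O_j$. We show that $\varepsilon_j=\varepsilon_{j+1}$. Put $u:=u_j$ and $v:=u_{j+1}$, and let $d$ be a chamber with walls $u$ and $v$. We use Lemma \ref{sides} and \eqref{eqinv} throughout.

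If $u$ and $v$ are both far from $J$, then $\varepsilon_j=d(\alpha)=\varepsilon_{j+1}$.

If $u$ is far and $v$ is near, then $v\alpha$ is far from $u_0,\ldots,u_j$. Hence $\varepsilon_{j+1}=c(v\alpha)=d(v\alpha)=d(\alpha)=\varepsilon_j$.

If $u$ is near and $v$ is far, then $u\alpha\in O_j$ is far from $u_{j+1},\ldots,u_m$. Hence $\varepsilon_j=c'(u\alpha)=d(u\alpha)=d(\alpha)=\varepsilon_{j+1}$.

Suppose that both are near, and let $n$ be the order of $uv$. Consider the roots
\[
\beta_1=u\alpha,\quad\beta_2=vu\alpha,\quad\beta_3=uvu\alpha,\quad\ldots,\quad\beta_{2n-1}=v\alpha .
\]
All but the last have $u$ in their support, and all but the first have $v$ in their support. If $l$ is even, then $\beta_{l+1}=u\beta_l$ and both roots are far from $u_0,\ldots,u_{j-1}$. On these two roots $c$ agrees with a chamber having $u$ as a wall, so $c(\beta_l)=c(\beta_{l+1})$. If $l<2n-1$ is odd, then $\beta_{l+1}=v\beta_l$ and both roots are far from $u_{j+2},\ldots,u_m$. In the same way $c'(\beta_l)=c'(\beta_{l+1})$. Both roots lie in $O_j$, so again $c(\beta_l)=c(\beta_{l+1})$. Therefore $c(u\alpha)=c(v\alpha)$.

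This proves the first assertion. Under the hypothesis of the second, $c(\alpha)=\varepsilon_m$. If $u_m$ is far from $J$, this equals $c'(\alpha)$. Otherwise it equals $c'(u_m\alpha)=c'(\alpha)$.
\end{proof}

\begin{cor}\label{separation}
Let $b,b'$ be chambers having $p,p'\in S$, respectively, as a wall. Let $K$ be maximal among the supports of local walls separating $b$ from $b'$. Then no path in $S\setminus K^*$ joins $p$ to $p'$.
\end{cor}

\begin{proof}
A shortest such path is induced. Apply Proposition \ref{propagation} to it and to a separating wall with support $K$.
\end{proof}

\section{The choice of a parabolic subgroup}\label{secV}

Let $V$ be generated by a finite subset of $R$, of cardinality $\rk V$. The chambers of $Vx$ agree on all walls outside $V$, and a reflection lies in $V$ if and only if its root lies in the span of the roots of $V$. Moreover,
\[
|S\cap V|\le\rk V .
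\]
Indeed, in the geometric representation of $(W,S)$, the roots of the reflections in $V$ span a space of dimension at most $\rk V$, and the roots of $S\cap V$ are linearly independent.

\begin{lemma}\label{corridor}
Let $E\subseteq S$, and let $A\ne B$ be connected components of $S\setminus E$ which meet $V$ and satisfy $\partial A=\partial B=E$. Let $D$ be a finite subset of $E$ which commutes with $E\setminus D$. Then $G:=\langle V,D\rangle$ is generated by a subset of $R$, and the roots of $G$ span the same space as the roots of $V$ and $D$.
\end{lemma}

\begin{proof}
Let $\beta$ be a root of a reflection $t\notin G$, and let $e\in D$. We claim that $x(\beta)=x(e\beta)$. If $t\in W_E$, then $t\in W_{E\setminus D}$ and $e\beta=\beta$. So let $t\notin W_E$.

Consider the Bass--Serre tree of the amalgam of $W_{A\cup E}$ and $W_{S\setminus A}$ over $W_E$. Removing the base edge leaves two halves. The fixed trees of $t$ and $ete$ lie in the same half. Those of the elements of $A$ lie in one half, and those of the elements of $B$ lie in the other. So for one of $A$ and $B$, say for $A$, the products of $t$ and of $ete$ with all its elements have infinite order. Choose $c\in Vx$ having an element of $A\cap V$ as a wall. On $t$ and $ete$, the chamber $x$ agrees with $c$, and by Lemma \ref{sides}(ii) $c$ agrees with a chamber having $e$ as a wall. The claim follows from \eqref{eqinv}.

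Thus every wall separating $x$ from $ex$ lies in $G$. The same holds for the generators of $V$, so $G$ is generated by a subset of $R$ by Lemma \ref{standard}. Finally, $G$ acts trivially modulo the span of the roots of $V$ and $D$, so this span contains all roots of $G$.
\end{proof}

\noindent
{\bf Convention for Sections \ref{secV}--\ref{secgen}:} Let $S_0$ be the generating set given in the main result, and let $F_0\subseteq F$ be as there. Among the subgroups $V$ generated by finite subsets of $R$ with $F\subseteq\langle S_0\cap V\rangle$, we fix one for which $\rk V-|S_0\cap V|$ is minimal. We put
\[
\Omega:=Vx,\qquad U:=\langle S_0\cap V\rangle .
\]
Let $\cT$ be the class of generating sets obtained from $S_0$ by finitely many twists at subsets of $V$. For $S\in\cT$ we write $S_V:=S\cap V$.

\smallskip
These twists conjugate generators by elements of $U$. Hence $\langle S_V\rangle=U$, and $|S\cap G|=|S_0\cap G|$ for all $S\in\cT$ and all subgroups $G\ge V$. The class $\cT$ is invariant under conjugation by $U$. The next result says that, in Proposition \ref{propagation}, only walls supported in $S_V$ matter.

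\begin{prop}\label{outside}
Let $S\in\cT$. In the situation of Section \ref{secpaths}, suppose that $J\cup\{u_0,u_m\}\subseteq S_V$ and $c,c'\in\Omega$. Then $c$ and $c'$ agree on every root $\beta\in O_j$ whose support is not contained in $S_V$.
\end{prop}

\begin{proof}
Suppose that they do not. Then $\beta$ is a root of $V$. If exactly one element of its support were outside $V$, then the root of that element would lie in the span of the roots of $V$, which is impossible. So the support is $J\cup\{u,v\}$, where $u:=u_j$ and $v:=u_{j+1}$ are both outside $V$. Moreover,
\begin{equation}\label{eqrel}
\lambda\alpha_u+\mu\alpha_v\ \text{ lies in the span of the roots of $V$, for some }\lambda,\mu\ne0 .
\end{equation}

Let $K\supseteq J\cup\{u,v\}$ be maximal among the supports of local walls separating $c$ from $c'$. The path is induced, so $u$ and $v$ are its only vertices in $K^*$. They are interior vertices, because $u_0,u_m\in V$. By Corollary \ref{separation}, the connected component $A_0$ of $u_0$ in $S\setminus K^*$ does not contain $u_m$. Let $B$ be the connected component of $u_m$ in $S\setminus\partial A_0$, put $E:=\partial B\subseteq\partial A_0\subseteq K^*$, and let $A$ be the connected component of $S\setminus E$ containing $A_0$. Lemma \ref{corridor} applies with $D:=E\cap K$.

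The path meets $E$, so $D$ contains $u$ or $v$. By \eqref{eqrel}, the group $G=\langle V,D\rangle$ contains both. Put $k:=|(D\cup\{u,v\})\setminus V|$. Then $|S\cap G|\ge|S_V|+k$, whereas $\rk G\le\rk V+k-1$ by \eqref{eqrel}. This contradicts the choice of $V$.
\end{proof}

\section{Cells and moves}\label{seccells}

\subsection*{Minimal cells}

For $S\in\cT$, let $\cL=\cL(S)$ be the set of local reflections with support in $S_V$. The {\sl cell} of $b\in\Omega$ is the convex set of chambers in $\Omega$ which agree with $b$ on $\cL$. Its {\sl boundary walls} are the elements of $\cL$ which are walls of one of its chambers. A chamber of $\Omega$ lies in the cell as soon as it agrees with $b$ on the boundary walls. A boundary wall with support $K$ belongs to $\chi_b(W_K)$, which has $|K|$ elements. So the number of boundary walls is at most a constant $M$ which depends only on $\rk V$.

A {\sl state} is a member of $\cT$ which can be reached from $S_0$ by twists at subsets of $V$, through sets which all contain $F_0$. The cell of a state is the cell of $x$.

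\begin{lemma}\label{dcc}
Among the cells of states there is one which is minimal under inclusion.
\end{lemma}

\begin{proof}
For each boundary wall of the cell $\cC$ of a state, take the least distance from $x$ to a chamber of $\cC$ having that wall. List these numbers in increasing order, and fill the list up to length $M$ with the symbol $\infty$. It suffices to show that a smaller cell $\cC'\subsetneq\cC$ has a lexicographically smaller list.

Let $c\in\cC\setminus\cC'$ be at minimal distance $h$ from $x$. Each boundary wall of $\cC$ with number at most $h-1$ is a boundary wall of $\cC'$ with the same number. The last wall crossed by a minimal gallery from $x$ to $c$ is a further boundary wall of $\cC'$ with number at most $h-1$. The assertion follows.
\end{proof}

We fix such a cell $\cC$ and denote the set of its boundary walls by $\cA$. Note that $F_0\subseteq\cA$. A state is {\sl minimal} if its cell is $\cC$. By the choice of $\cC$,
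\begin{equation}\label{eqmin}
\text{every state $S$ with $\cA\subseteq\cL(S)$ is minimal.}
\end{equation}

\subsection*{Triples and anchors}

A {\sl triple} $(S,b,\cB)$ consists of $S\in\cT$, $b\in\Omega$ and $\cB\subseteq\cL(S)$, and is of one of two kinds.
\begin{itemize}
\item {\sl First kind:} $\cB$ consists of a single wall of $b$.
\item {\sl Second kind:} after conjugation by an element of $U$, the set $S$ is a minimal state, $b\in\cC$ and $\cB=\cA$.
\end{itemize}
In either case, $\cB$ consists of boundary walls of the cell of $b$. By Lemma \ref{sides}(i),
\begin{equation}\label{eqside}
\begin{gathered}
\text{if $y\in\supp a$ for some $a\in\cB$, and $t\in\cL$ is far from $y$,}\\
\text{then $b$ lies on the same side of $t$ as $y$.}
\end{gathered}
\end{equation}

Let $J\subseteq S_V$ be an irreducible clique. An element $y\in S\setminus J^*$ is an {\sl anchor} for $J$ if $y\in\cB$, or if $y$ is far from $J$ and lies in the support of a member of $\cB$. Let $A=A(J)$ be the union of the connected components of $S\setminus J^*$ which contain an anchor, and put
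\[
E=E(J):=J\cap(\cB\cup\partial A).
\]
Thus $\partial A\subseteq E\cup J^\perp$ and $\cB\cap S\subseteq A\cup E\cup J^\perp$.

We say that $u\in S$ is {\sl tied} to a clique $K$ if $u\in\cB$, or if there is a path $(u_0,\ldots,u_m=u)$ with $m\ge1$ such that $u_0$ lies in the support of a member of $\cB$ and $u_0,\ldots,u_{m-1}$ are far from $K$. Then $u$ is also tied to every clique containing $K$. An element of $J$ which is tied to $J$ belongs to $E$.

\begin{lemma}\label{anchors}
\begin{itemize}
\item[(i)] Each anchor $y$ is a wall of a chamber $c_y\in\Omega$ which agrees with $b$ on all walls in $\cL$ whose support contains $J$.
\item[(ii)] Let $e\in E$, and let $\beta$ be a root of $t$, where $t,ete\in\cL$ and $\supp t\not\subseteq A\cup\partial A\cup E$. Then $b(\beta)=b(e\beta)$.
\item[(iii)] If $u\in S_V\setminus J$ is near $J$ and tied to $J$, then $b(\alpha)=b(u\alpha)$ for all roots $\alpha$ with support $J$.
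\end{itemize}
\end{lemma}

\begin{proof}
In (i), take $c_y$ in the cell of $b$ if $y\in\cB$. Otherwise any chamber of $\Omega$ with wall $y$ will do, by \eqref{eqside}.

If $e\in\cB$, then (ii) follows from \eqref{eqinv}. Otherwise $e$ has a neighbour in $A$. Both $t$ and $ete$ are far from every element of $A$. By \eqref{eqside} and Lemma \ref{sides}(ii), $b$ agrees on these two walls with a chamber having $e$ as a wall. The proof of (iii) is the same, with the path $u_0,\ldots,u_{m-1}$ in place of $A$.
\end{proof}

\begin{lemma}\label{sepV}
Let $q\in\Omega$, and let $J$ be maximal among the supports of walls in $\cL$ separating $b$ from $q$. Then $A$ contains no element of $S_V$ which is a boundary wall of the cell of $q$.
\end{lemma}

\begin{proof}
Otherwise there is an induced path in $S\setminus J^*$ from an anchor $y$ to an element of $S_V$ which is a wall of a chamber $c'$ in the cell of $q$. Let $\alpha$ be a root with support $J$ separating $b$ from $q$. The chambers $c_y$ and $c'$ agree on every $O_j$, by the maximality of $J$ and Proposition \ref{outside}. Proposition \ref{propagation} gives $c_y(\alpha)=c'(\alpha)$, a contradiction.
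\end{proof}

\begin{lemma}\label{orientation}
Suppose that $E=J$. Then $b$ has the same value on all positive roots with support $J$, or there is $u\in S_V\setminus J^*$ which is near $J$ and tied to $J$.
\end{lemma}

\begin{proof}
We may assume that $|J|\ge2$. Let $q\in\Omega$ have the elements of $J$ as walls.

Suppose that $A$ contains an element near $J$. Choose a path in $A$ from an anchor $y$ to such an element $u$, all of whose other vertices are far from $J$. Then $u$ is tied to $J$, so we are done if $u\in V$. Let $u\notin V$, and let $\alpha$ have support $J$. Then $u\alpha$ is not a root of $V$. Using Lemma \ref{sides}(ii) and \eqref{eqinv} we obtain
\[
b(\alpha)=c_y(\alpha)=c_y(u\alpha)=q(u\alpha),
\]
and Lemma \ref{constant} applies.

Now suppose that all elements of $A$ are far from $J$. Since $E=J$, each $j\in J$ is a wall of a chamber which agrees with $b$ on all roots with support $J$. So there is a linear form which vanishes on $\alpha_j$ and has sign $b(\beta)$ on each such root $\beta$. Consequently $b(\beta)=b(\gamma)$ whenever $\beta$ and $\gamma$ have support $J$ and $\gamma\in\mathbb R_{>0}\,\beta+\mathbb R\,\alpha_j$ for some $j\in J$. Consider the equivalence relation generated by this condition on the positive roots with support $J$.

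If $W_J$ is infinite, every positive root can be raised by a simple reflection. So all classes are infinite, and $b$ agrees with $q$ on all of them. If $W_J$ is finite, there is only one class. This is clear in the dihedral case. In types $H_3$ and $H_4$, simple reflections raise every positive root to the unique dominant root. In the crystallographic types, after rescaling, one reaches the highest root by adding simple roots.
\end{proof}

\subsection*{Moves}

We call $g\in W_J$ {\sl admissible} if it maps each $\alpha_e$, $e\in E$, to a simple root of $J$, or if it is the longest element of a spherical irreducible component of $E$. In this case we put
\[
S[g]:=(S\setminus A)\cup gAg^{-1}.
\]
The passage from $(S,b,\cB)$ to $(S[g],gb,g\cB g^{-1})$ is called a {\sl move at $J$}.

\begin{lemma}\label{moves}
Let $g$ be admissible.
\begin{itemize}
\item[(i)] $S[g]$ is obtained from $S$ by twists at subsets of $J$, through sets containing $S\setminus A$. Likewise $g^{-1}S[g]g$ is obtained from $S$ by twists at subsets of $W_J$, through sets containing $A\cup E\cup J^\perp$.
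\item[(ii)] Every element of $\cL(S[g])$ is conjugate under $W_J$ to an element of $\cL(S)$. Moreover, $g\cB g^{-1}\subseteq\cL(S[g])$ and $g(\cB\cap S)g^{-1}\subseteq S[g]$.
\item[(iii)] A move leads to a triple of the same kind. If $S$ is a minimal state, $b\in\cC$ and $\cB=\cA$, then $g^{-1}S[g]g$ is a minimal state containing $\cA\cap S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $L\subseteq J$ be irreducible and spherical with $E\subseteq L^*$. Then $\partial A\subseteq L^*$, so conjugating $A$ by $w_L$ is a twist at $L$. The group $W$ is the amalgam of $\langle S\setminus A\rangle$ and $w_L\langle A\cup E\cup J^\perp\rangle w_L$ over $w_L\langle E\cup J^\perp\rangle w_L$. Hence in the new generating set we have $\partial(w_LAw_L)\subseteq w_LEw_L\cup J^\perp$, and the step can be repeated with $w_LEw_L$ in place of $E$.

By a theorem of Deodhar \cite[Proposition 5.5]{De82} (see also \cite{BH}), an element which maps the simple roots of $E$ to simple roots is a product of elementary factors $w_Lw_{L\setminus\{s\}}$. Here $s\in J$ lies outside the current image $E'$ of $E$, and $L$ is the irreducible component of $E'\cup\{s\}$ containing $s$, which is spherical. As $w_{L\setminus\{s\}}$ is a product of longest elements of irreducible components of $E'$, every admissible element is a product of steps as above. This gives the first sequence of twists. Conjugating each of its terms by the inverse of the corresponding partial product gives the second.

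(ii) The cliques of $S[g]$ are those of $S\setminus A$ and the $g$-conjugates of those of $A\cup E\cup J^\perp$. This gives the first assertion. Let $a\in\cB$ have support $K$. If $K\cup J$ is a clique, it lies in $S\setminus A$ or in $A\cup E\cup J^\perp$, and $W_{K\cup J}$ is normalised by $g$. Otherwise $K$ contains an anchor, so $K\subseteq A\cup E\cup J^\perp$. In each case $gag^{-1}\in\cL(S[g])$. The last assertion holds because $\cB\cap S\subseteq A\cup E\cup J^\perp$.

(iii) This follows from (i), (ii) and \eqref{eqmin}, since $F_0\subseteq\cA\cap S$.
\end{proof}

\section{Folding along a clique}\label{secfold}

A single move need not bring $b$ closer to a given chamber. The following result provides sequences of moves which do.

\begin{prop}\label{fold}
Let $(S,b,\cB)$ be a triple, and let $Z\subseteq S_V$ be an irreducible clique consisting of walls of $q\in\Omega$. Suppose that
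\begin{equation}\label{eqclosed}
b(h\beta)=q(\beta)\quad\text{for all $h\in W_Z$ and all roots $\beta$ of walls in $\cL\setminus W_{Z^*}$.}
\end{equation}
Then a finite sequence of moves brings $b$ to position $1$ in $W_Z$. Each move is at a subset of $Z$ which is maximal among the supports of walls in $\cL$ separating the current chamber from $q$.
\end{prop}

\begin{proof}
Consider a move at a set $J$ as in the last sentence. By Lemma \ref{sepV} we have $A\cap Z=\emptyset$. So the move changes neither $Z$ nor $Z^\perp$, and it preserves \eqref{eqclosed} by Lemma \ref{moves}(ii).

We argue by induction on $|Z|$. Suppose that the position $w$ of $b$ in $W_Z$ is not $1$. Let $J$ be maximal among the supports of walls in $W_Z$ separating $b$ from $q$. By \eqref{eqclosed}, it is also maximal among the supports of all separating walls in $\cL$. There are three cases.

\smallskip\noindent
{\sl Case 1: $E\ne J$.} A wall with support $J$ separates $b$ from $q$, so the position of $b$ in $W_J$ is not in $W_E$. By Lemmas \ref{anchors}(ii) and \ref{bruhat}, a move at $J$ lowers $w$ in the Bruhat order.

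\smallskip\noindent
{\sl Case 2: $E=J\ne Z$.} We check \eqref{eqclosed} for $J$. Let $\beta$ be a root of $t\in\cL\setminus W_{J^*}$. If $t\notin W_{Z^*}$, we use \eqref{eqclosed} for $Z$. Otherwise $t\in W_Z$, and $\supp t$ contains an element of $Z\setminus J^*$. That element is not in $A\cup\partial A\cup E$, so $b$ is constant on $W_J\beta$ by Lemma \ref{anchors}(ii). The chamber $q$ is constant on $W_J\beta$ by \eqref{eqinv}. This orbit contains a root with support $J\cup\supp t$, on which $b$ and $q$ agree by the maximality of $J$.

By induction we can now bring $b$ to position $1$ in $W_J$. This lowers $w$ in the Bruhat order.

\smallskip\noindent
{\sl Case 3: $E=J=Z$.} We claim that $b$ is constant on the positive roots with support $Z$. By Lemma \ref{orientation} we may assume that some $u\in S_V\setminus Z^*$ is near $Z$ and tied to $Z$. Then $b(\alpha)=b(u\alpha)=q(u\alpha)$ for all these roots, and the claim follows from Lemma \ref{constant}.

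So all walls with support $Z$ separate $b$ from $q$. In particular $Z$ is spherical. We make the move given by $w_Z$. Afterwards $b(\theta)=+$ for a dominant root $\theta$ of $W_Z$, and $\theta$ has support $Z$.

\smallskip
By Lemma \ref{bruhat}(iii), the steps of Cases 1 and 2 preserve the condition $b(\theta)=+$. Hence Case 3 occurs at most once, and the process ends with $w=1$.
\end{proof}

\section{The boundary walls become generators}\label{secwalls}

Our aim here is the following statement.

\begin{prop}\label{wallsimple}
There is a minimal state which contains $\cA$.
\end{prop}

We call a minimal state $S$ {\sl optimal} if $|\cA\cap S|$ is as large as possible. An irreducible clique $L\subseteq S_V$ is {\sl accessible} if the following hold for all $e\in L$ and all $t\in\cL\setminus W_L$.
\begin{itemize}
\item[(A1)] If $t$ is far from $e$, then $x$ lies on the same side of $t$ as $e$.
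\item[(A2)] If $L\cup\supp t$ is a clique and $\beta$ is a root of $t$, then $x(\beta)=x(e\beta)$.
\end{itemize}
For a given $e$, both conditions hold when $e\in\cA$.

\begin{lemma}\label{accessible}
Let $S$ be a minimal state and let $L$ be accessible. Then $W_L$ is standard at some chamber $b\in\cC$. If $S$ is optimal, then $L\subseteq\cA$.
\end{lemma}

\begin{proof}
Suppose first that $L$ is spherical. In the Tits cone of $V$, choose a generic point $\lambda_0$ of the open chamber $x$, and put $\lambda:=\sum_{h\in W_L}h\lambda_0$. Then $\lambda$ lies in the Tits cone and is generic in the fixed space of $W_L$. Since $W_L$ is parabolic by Lemma \ref{cliques}, it is the stabiliser of $\lambda$. So the chambers containing $\lambda$ form a residue with stabiliser $W_L$. Let $b$ be the one which agrees with $x$ on the walls in $W_L$, and let $t\in\cL\setminus W_L$. If $L\cup\supp t$ is a clique, then $\lambda$ and $\lambda_0$ lie on the same side of $t$ by (A2). Otherwise $t$ is far from some $e\in L$, and the residue lies on the side of $e$. By (A1), $b$ again agrees with $x$ on $t$. Thus $b\in\cC$.

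Suppose now that $L$ is not spherical. Among the chambers of $\Omega$ at which $W_L$ is standard, let $b$ be nearest to $x$. Assume that $t\in\cL$ separates $x$ from $b$. Then $t$ does not normalise $W_L$, since otherwise $tb$ would be nearer. By (A1), $L\cup\supp t$ is a clique. By (A2), every $W_L$-conjugate of $t$ separates $x$ from $b$. But the root of $t$ has an infinite $W_L$-orbit. Indeed, the stabiliser of a member of least height is a proper standard parabolic subgroup of $W_L$, and such subgroups have infinite index. This contradiction shows that $b\in\cC$.

Let $S$ be optimal. Choose $q\in W_Lb$ having the elements of $L$ as walls. Then \eqref{eqclosed} holds for $Z=L$, so we can apply Proposition \ref{fold} to $(S,b,\cA)$. We conjugate back after each move, as in Lemma \ref{moves}(iii). The result is a minimal state containing both $\cA\cap S$ and $\chi_b(W_L)$. The latter set consists of walls of $b$, so it is contained in $\cA$. By optimality it is contained in $S$, and hence it equals $L$.
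\end{proof}

\begin{proof}[Proof of Proposition \ref{wallsimple}]
Assume that the optimal states do not contain $\cA$. Consider all $(S,Z,q)$ with the following properties:
\begin{itemize}
\item $S$ is an optimal state;
\item $Z\subseteq S_V$ is an irreducible clique, and $W_Z$ contains some $r\in\cA\setminus S$;
\item $q\in\Omega$ has the elements of $Z$ as walls, and if $Z$ is spherical, then $x$ is positive on a dominant root of $W_Z$ for the orientation given by $q$.
\end{itemize}
The last condition can always be met, by replacing $q$ with $w_Zq$ if necessary. We first minimise $|Z\setminus\cA|$, then maximise $|Z|$, and then minimise the length of the position $w$ of $x$ in $W_Z$. We work with the triple $(S,x,\cA)$.

The first choice gives $Z\setminus\cA\subseteq\supp r$. So each element of $Z$ lies in the support of a member of $\cA$, and \eqref{eqside} applies to it. Since $r\in\chi_x(W_Z)\setminus Z$, we have $w\ne1$. Fix $k\in Z$ with $x(\alpha_k)=-$.

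\smallskip\noindent
{\sl Step 1: Choice of a clique $J$.} Consider the irreducible sets $J\ni k$ such that $Z\cup J$ is a clique in $S_V$ and the following hold, for the orientation of $Z\cup J$ which extends that of $Z$.
\begin{itemize}
\item[(J1)] $x(\alpha)=-$ for some positive root $\alpha$ with support $J$.
\item[(J2)] $x$ is positive on some positive root with support $Z\cup J$.
\item[(J3)] Every element of $J\setminus Z$ is tied to $Z\cup J$.
\end{itemize}
The set $\{k\}$ qualifies. Indeed, (J2) holds by the choice of $q$ if $Z$ is spherical, and otherwise because infinitely many roots have support $Z$. Let $J$ be a maximal such set, and put $A:=A(J)$ and $E:=E(J)$.

\smallskip\noindent
{\sl Step 2: We have $A\cap Z=\emptyset$, and some $z\in Z$ lies outside $A\cup\partial A\cup E$.}

Suppose first that $Z\not\subseteq J$. Then $Z\setminus J^*\ne\emptyset$, and it suffices to show that this set does not meet $A$. Otherwise there is an induced path $(u_0,\ldots,u_m)$ in $S\setminus J^*$ from an anchor to $Z$. Let $u=u_i$ be its first vertex which lies in $S_V$ and is near $Z\cup J$. We apply Proposition \ref{propagation} with $c:=c_{u_0}$, $c':=q$ and the root $\alpha$ of (J1).

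Let $j<i$ and $\beta\in O_j$. If the support of $\beta$ is not contained in $S_V$, then $c$ and $q$ agree on $\beta$ by Proposition \ref{outside}. Otherwise $u_j$ lies in $S_V$ and is near $J$, so it is far from $Z$. Then $\beta$ is far from an element of $Z$, and $c(\beta)=x(\beta)=q(\beta)$ by \eqref{eqside}. It follows that $x(u\alpha)=x(\alpha)$, so $J\cup\{u\}$ satisfies (J1).

If $u\in Z$, then (J2) and (J3) persist. If $u\notin Z$, then $u$ is adjacent to $u_m$, so $i=m-1$ and all earlier vertices are far from $Z$. Hence $u$ is tied to $Z\cup J$; note that for $i=0$ it is an anchor near $J$, and so lies in $\cA$. Now $J\cup\{u\}$ satisfies (J3), and it satisfies (J2) by Lemma \ref{anchors}(iii). This contradicts the maximality of $J$.

Suppose next that $Z\subseteq J$, so that $A\cap Z=\emptyset$. By (J1) and (J2), $x$ is not constant on the positive roots with support $J$. If $E=J$, then Lemma \ref{orientation} gives $u\in S_V\setminus J^*$ which is near $J$ and tied to $J$. By Lemma \ref{anchors}(iii), $J\cup\{u\}$ satisfies (J1)--(J3), which is impossible. So $E\ne J$. As $J\setminus Z\subseteq E$ by (J3), there is $z\in Z\setminus E$, and it is as required.

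\smallskip\noindent
{\sl Step 3: $E\subseteq\cA$.} By Lemma \ref{accessible}, it suffices to show that each irreducible component $L$ of $E$ is accessible. Let $e\in L\setminus\cA$, so that $e\in\partial A$, and let $t\in\cL\setminus W_L$.

If $\supp t$ meets $A$, then $t$ and $ete$ are far from $z$. On those of these two walls which lie in $\cL$, the chamber $x$ agrees by \eqref{eqside} with a chamber having $z$ and $e$ as walls. This gives (A1) and (A2). If $\supp t\not\subseteq A\cup\partial A$, then $t$ and $ete$ are far from all elements of $A$, and we conclude in the same way from \eqref{eqside} and Lemma \ref{sides}(ii). In the remaining case $\supp t\subseteq\partial A\subseteq E\cup J^\perp$. Then $\supp t\subseteq L^\perp$, and there is nothing to prove.

\smallskip\noindent
{\sl Step 4: A contradiction.} Let $K$ be the irreducible component of $E\cup\{k\}$ containing $k$. Then $Z\cup K$ is an irreducible clique, and $K\setminus Z\subseteq\cA$ by Step 3. The maximality of $|Z|$ gives $K\subseteq Z$. Let $v$ be the position of $x$ in $W_K$.

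If $k\in E$, then $K\subseteq\cA$, so $\chi_x(W_K)=K$. Since $x(\alpha_k)=-$, the set $K$ is spherical and $v=w_K$. We put $g:=w_K$. If $k\notin E$, then $v\notin W_{E\cap K}$. In this case Lemmas \ref{anchors}(ii) and \ref{bruhat}(i), applied to $K$ and $E\cap K$, give an element $g\in W_K$ with $gv<v$. It fixes the roots of $E\setminus K$.

In both cases $g$ is admissible for $J$, and $gw<w$. By Lemma \ref{moves}(iii), $S':=g^{-1}S[g]g$ is an optimal state with $\cA\cap S'=\cA\cap S$. It contains the clique $Z':=g^{-1}Zg$, which generates $W_Z$. Since $Z\cap\cA\subseteq E\cup J^\perp$, we have $Z\cap\cA\subseteq Z'$. The position of $x$ with respect to $g^{-1}q$ corresponds to $gw$. By Lemma \ref{bruhat}(iii), $(S',Z',g^{-1}q)$ is one of the choices considered at the outset. It is better than $(S,Z,q)$, a contradiction.
\end{proof}

\section{The boundary walls generate}\label{secgen}

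\noindent
{\bf Convention:} In this section we consider minimal states which contain $\cA$, and we put $H:=\langle\cA\rangle\le U$.

\smallskip
Let $a\ne a'$ belong to $\cA$. If they are adjacent, then all walls in $\langle a,a'\rangle$ lie in $\cL$. If they are not, then each of them lies on the same side of the other as $x$. In both cases $\{a,a'\}=\chi_x(\langle a,a'\rangle)$. Hence $\cA=\chi_x(H)$, and $\cC$ is a fundamental domain for the action of $H$ on $\Omega$.

\begin{prop}\label{generate}
We have $H=U$.
\end{prop}

\begin{proof}
Assume that $H\ne U$. Choose a minimal state $S\supseteq\cA$, a wall $a\in\cL(S)\setminus H$ and a chamber $b\in\Omega$ with wall $a$. We do this so that the position $w$ of $b$ in $H$ has minimal length and, subject to this, $b$ is as near to $x$ as possible. Then $w\ne1$, because otherwise $b\in\cC$ and $a\in\cA$.

Every wall in $\cL$ which separates $x$ from $b$ lies in $H$. Otherwise a chamber on a minimal gallery from $x$ to $b$ would be a better choice. Let $J\subseteq\cA$ be maximal among the supports of these walls. It is accessible, so by Lemma \ref{accessible} some $q\in\cC$ has the elements of $J$ as walls.

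We shall use triples of the first kind, and moves at sets which are maximal among the supports of walls in $\cL$ separating the current chamber from $q$. By Lemma \ref{sepV}, the set moved is disjoint from $\cA$. By Lemma \ref{moves}(i) and \eqref{eqmin}, each such move therefore leads again to a minimal state containing $\cA$.

Form $A$ and $E$ for $J$ and the triple $(S,b,\{a\})$. If $E\ne J$, then by Lemmas \ref{anchors}(ii) and \ref{bruhat} a move at $J$ shortens $w$, contrary to our choice. So $E=J$. As $a\notin J$, this means that $J\subseteq\partial A$. The set $A$ is connected and meets $\supp a$.

\smallskip\noindent
{\bf Claim:} Let $\beta$ be a root of a wall $t\in(\cL\cap H)\setminus W_{J^*}$. Then $b$ and $q$ agree on the orbit $W_J\beta$.

\smallskip\noindent
{\sl Proof of the Claim:} The support of $t$ contains some $f\in\cA\setminus J^*$. We have $f\notin A\cup\partial A$. The support of any root in $W_J\beta$ contains $f$ and lies in $\cA$, so this root is far from every element of $A$. By Lemma \ref{sides}, for each $j\in J$ the chamber $b$ agrees on $W_J\beta$ with a chamber having $j$ as a wall. Hence $b$ is constant on the orbit, and so is $q$.

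If $J\cup\supp t$ is a clique, then it is the support of a root in the orbit, and $b$ and $q$ agree on that root by the maximality of $J$. Otherwise $t$ is far from some $j\in J$, and both $b$ and $q$ lie on the side of $j$. This proves the Claim.

\smallskip
Let $h\ne1$ be the position of $b$ in $W_J$, and put $c:=h^{-1}b$. The position of $c$ in $H$ is shorter than $w$. Let $\mathcal O$ be the set of $W_J$-conjugates of elements of $\cL\setminus H$. The chamber $c$ has a wall in $\mathcal O$. On a minimal gallery from $q$ to $c$, let $c'$ be the first chamber with a wall $r\in\mathcal O$. Then $c'$ has position $1$ in $W_J$, and its position in $H$ is shorter than $w$. Moreover, $c'$ agrees with $q$ on $\mathcal O$. The orbits in the Claim are $W_J$-invariant and $q$ is constant on them. So $c$ agrees with $q$ on these orbits, and hence so does $c'$.

Choose $h'\in W_J$ with $a':=h'rh'^{-1}\in\cL$, and put $b':=h'c'$. By the previous paragraph, the triple $(S,b',\{a'\})$ satisfies \eqref{eqclosed} for $Z=J$. Proposition \ref{fold} gives a sequence of moves bringing $b'$ to position $1$ in $W_J$, that is, to $c'$. We arrive at a minimal state $S'\supseteq\cA$ with $r\in\cL(S')\setminus H$. Since $r$ is a wall of $c'$, this contradicts the minimality of $w$.
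\end{proof}

\section{Proof of the main result}

By Proposition \ref{wallsimple} there is a state $S$ containing $\cA$, and by Proposition \ref{generate} we have $\cA=\chi_x(U)$. The elements of $F$ are walls of $x$ lying in $U$. Therefore $F\subseteq\chi_x(U)\subseteq S$. By the definition of a state, $S$ is obtained from the given generating set by finitely many twists, through sets containing $F_0$. This proves the main result. \qed

\begin{proof}[Proof of Corollary A]
Let $S$ be angle-compatible with $R$. As $W$ is countable, $R$ is the union of an increasing sequence of finite sets $\emptyset=R_0\subseteq R_1\subseteq\cdots$. Apply the main result successively with $F_0=R_i$ and $F=R_{i+1}$, and concatenate the sequences, inserting trivial twists if necessary. The limit contains $R$. Any element $t$ of the limit lies in some $\langle R_i\rangle$, and $R_i\cup\{t\}$ is contained in a Coxeter generating set. So $t\in R_i$, and the limit equals $R$.

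Conversely, let $R$ be a twist limit of $S$, given by the sequence $(S_n)$. Every finite subset of $R$ lies in some $S_n$, so $R$ is a Coxeter generating set. Let $K\subseteq S$ be spherical with $|K|\le2$. Choose a finite $R'\subseteq R$ with $K\subseteq\langle R'\rangle$, and $n$ with $R'\subseteq S_n$. Then $K$ consists of walls of a chamber $c$ in the Coxeter complex of $(W,S_n)$. So $K\subseteq\chi_c(\langle R'\rangle)$, and this set is conjugate to $R'$.
\end{proof}

\begin{proof}[Proof of Corollary B]
A twist limit has the same reflections as $S$. Conversely, let $R^W=S^W$, and let $s\ne t$ in $S$ generate a finite group $D$. Two distinct reflections generating a finite group lie in a finite parabolic subgroup of rank two (see \cite[Section 2]{MN1}). Hence $D\le P\le P'$, where $P$ and $P'$ are finite parabolic subgroups of rank two for $R$ and $S$, respectively. As $D$ is also parabolic of rank two for $S$, we get $D=P=P'$. The order of $st$ is $2$, $3$, $4$ or $6$, so any two generating pairs of reflections of $D$ are conjugate. Thus $S$ is angle-compatible with $R$, and Corollary A applies.

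If every $s\in S$ is an intrinsic reflection, then every Coxeter generating set $R$ satisfies $S\subseteq R^W$, and hence $R^W=S^W$. The last assertion follows.
\end{proof}

\end{document}
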